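\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\red}{\nabla_{\mathrm{red}}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\hgt}{ht}

\title{regular representations of quantum groups modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Modulo $p$, the quantum function algebra at a $p$-th root of $1$ becomes the coordinate ring $k[G]$ of a simple algebraic group. We prove that $k[G]$ can be filtered by reduced costandard modules, the reductions of the maximal lattices in irreducible quantum modules, only if Lusztig's character formula holds for $G$. The same is true of the family of dual Weyl modules. This is the converse of a theorem of Parshall and Scott, and it yields dual Weyl modules without such a filtration at primes exponentially large in the rank. In contrast, the bimodule $k[G]$ has a $p$-filtration in the sense of Jantzen for every odd $p \geq 3h-4$.
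\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected algebraic group with Coxeter number $h$ over $k = \overline{\mathbb F}_p$, where $p>h$. Let $q$ be a primitive $p$-th root of $1$ in characteristic zero, $U_q$ Lusztig's quantum group, and $O_q$ the quantum function algebra. In [Z], Zhu filtered the bimodule $O_q$ by tensor products of dual Weyl modules. Refining that filtration gives one with irreducible factors $L_q(\lambda) \boxtimes L_q(\mu)$. The integral form of $O_q$ reduces modulo $p$ to $k[G]$ (see [L1], [L2]), and the modular counterpart of the first filtration is due to Donkin and Koppinen. Here we determine when the second one has a modular counterpart.

Two families of $G$-modules could serve as its factors. The \emph{reduced costandard module} $\red(\lambda)$ is the reduction of the maximal lattice in $L_q(\lambda)$. It was studied by Lin [Li] and by Cline, Parshall and Scott [CPS]. The other family consists of the modules $\nabla_p(\nu + p\tau) = L(\nu) \otimes \nabla(\tau)^{(1)}$ with $\nu$ restricted. We speak of \emph{reduced filtrations} and \emph{$p$-filtrations} respectively. The families coincide exactly when Lusztig's character formula holds for the restricted weights. By Williamson's work [W], this can fail for very large $p$.

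Jantzen [J1] asked whether all dual Weyl modules have $p$-filtrations. Andersen [A2] proved this for $p \geq h(h-2)$. Parshall and Scott [PS] observed that for $p \geq 2h-2$ it suffices to find reduced filtrations, and they constructed these assuming Lusztig's formula. Characters give no reason for that assumption: at every prime, the character of $\nabla(\lambda)$ is a sum of characters of reduced costandard modules. An unpublished example of Turner, reported in [PS], shows that reduced filtrations need not exist for $SL_5$ and $p=2$. We know of no earlier example with $p>h$. (For roots of unity of order $p^r$, see [K].)

Our main result is that the assumption is necessary. If Lusztig's formula fails, then $k[G]$ and infinitely many dual Weyl modules are not even quotients of modules with reduced filtrations. For $p \geq 2h-2$, the existence of reduced filtrations is therefore equivalent to Lusztig's formula. The route to Jantzen's question through reduced filtrations thus reaches no prime in this range beyond those treated in [PS]. For example, when $G = SL_{35}$ and $p = 89$, the module $\nabla(89\rho + 74\omega_{11} + 65\omega_{15})$ has no reduced filtration.

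The second family behaves differently. We show that the bimodule $k[G]$ has a $p$-filtration for all $p \geq 3h-4$, whether or not Lusztig's formula holds. This answers the bimodule version of Jantzen's question with a linear bound. It falls short of the original question: we do not decide whether each individual $\nabla(\lambda)$ has a $p$-filtration under a linear bound.

The proofs are short. The obstruction is found in the head of a module over the Frobenius kernel. It uses Jantzen's description of the socles of baby Verma modules. Heads of dual Weyl modules also play a part in the work of Bendel, Nakano, Pillen and Sobaje [BNPS] on $p$-filtrations. The positive result adapts the induction in stages of [J1] and [A2], with the Borel subgroup replaced by the diagonal of $G \times G$. The examples rest on the torsion found in [W].

Section 2 fixes notation and states the known results that we use. Section 3 contains the obstruction (Theorem \ref{obstruction}), the $p$-filtration of $k[G]$ (Theorem \ref{pfiltration}) and the equivalence (Theorem \ref{main}). In Section 4 we give explicit highest weights in type $A$ (Theorem \ref{examples}).

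\section{The General Setting}

Our reference for algebraic groups is [J2]. Let $T$ be a maximal torus of $G$, and let $X \supset X^+ \supset X_1$ be the weights, the dominant weights and the restricted weights. Let $\rho$ be the sum of the fundamental weights $\omega_i$, let $w_0$ be the longest element of the Weyl group, and let $\alpha_0^\vee$ be the highest coroot. Put
$$\lambda^* = -w_0\lambda, \qquad
\hgt(\lambda) = \sum_{\alpha>0} \langle \lambda, \alpha^\vee \rangle, \qquad
\hat\nu = 2(p-1)\rho + w_0\nu \quad (\nu \in X_1).$$
The function $\hgt$ is positive on positive roots and on nonzero dominant weights. Note that $\hat\nu - (p-1)\rho \in X_1$.

Write $F$ for the Frobenius endomorphism, $G_1$ for its kernel, and $M^{(1)}$ for the pullback of a module $M$ along $F$. The Weyl, dual Weyl, irreducible and indecomposable tilting modules of highest weight $\lambda$ are $\Delta(\lambda)$, $\nabla(\lambda)$, $L(\lambda)$ and $T(\lambda)$. The Steinberg module $\St = L((p-1)\rho)$ is a Weyl module, and it is injective over $G_1$. For $\nu \in X_1$ and $\tau \in X^+$ we have
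$$L(\nu + p\tau) \cong L(\nu) \otimes L(\tau)^{(1)}.$$
The $L(\nu)$ with $\nu \in X_1$ form a complete list of the irreducible $G_1$-modules. The irreducible $G_1T$-modules are the $L(\nu) \otimes p\tau$ with $\nu \in X_1$ and $\tau \in X$.

A \emph{filtration} of a rational module $M$ will mean a finite or infinite chain $0 = M^0 \subset M^1 \subset \cdots$ of submodules with union $M$. Zero factors are ignored. We regard $k[G]$ as a $G \times G$-module by $((a,b)f)(g) = f(a^{-1}gb)$.

\begin{prop}[{[J2, II.4.20, II.4.21, II.5.6]}] \label{standard}
\
\begin{enumerate}
\item The bimodule $k[G]$ has a filtration with factors $\nabla(\gamma) \boxtimes \nabla(\gamma^*)$, $\gamma \in X^+$.
\item A tensor product of two dual Weyl modules has a filtration by dual Weyl modules.
\item If $\sigma \in X^+$ and $\langle \sigma + \rho, \alpha_0^\vee \rangle \leq p$, then $\nabla(\sigma) = L(\sigma)$.
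\end{enumerate}
\end{prop}

Choose a discrete valuation ring of characteristic zero which contains $q$ and has residue field $k$, and take $U_q$ over its fraction field. We mark $U_q$-modules with a subscript $q$. A lattice in $L_q(\lambda)$ that is stable under Lusztig's integral form reduces to a $G$-module with the same character. Among the lattices with a given highest weight component there is a largest one, and $\red(\lambda)$ is its reduction.

\begin{prop}[{[Li, Theorem 2.7]; see also [PS, Section 2]}] \label{lin}
We have $L(\lambda) \subset \red(\lambda) \subset \nabla(\lambda)$, and
$$\red(\nu + p\tau) \cong \red(\nu) \otimes \nabla(\tau)^{(1)} \qquad (\nu \in X_1,\ \tau \in X^+).$$
\end{prop}

Call $\nu \in X_1$ \emph{exceptional} if $\red(\nu) \neq L(\nu)$, that is, if $\dim L_q(\nu) > \dim L(\nu)$. This property is preserved by $\nu \mapsto \nu^*$. Since $p>h$, the characters of the $L_q(\lambda)$ are given by Lusztig's formula. So that formula holds for all restricted weights of $G$ if and only if there are no exceptional weights (see [PS, Section 2]). In that case $\red(\lambda) \cong \nabla_p(\lambda)$ for all $\lambda \in X^+$.

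A \emph{reduced filtration} of a $G$-module is a filtration whose factors have the form $\red(\lambda)$. For a $G \times G$-module the factors are to be of the form $\red(\lambda) \boxtimes \red(\mu)$. We define \emph{$p$-filtrations} in the same way, using $\nabla_p$. The following is the main theorem of [PS], in dual form.

\begin{theorem}[Parshall--Scott] \label{ps}
If $p \geq 2h-2$ and there are no exceptional weights, then every $\nabla(\lambda)$ has a $p$-filtration.
\end{theorem}

Finally we record a known property of the weights $\hat\nu$.

\begin{lemma} \label{head}
Let $p \geq 2h-2$ and $\nu \in X_1$. Then $\nabla(\hat\nu)$ has head $L(\nu)$, and $[\nabla(\hat\nu) : L(\nu)] = 1$. Moreover $L_q(\nu)$ is a composition factor of $\nabla_q(\hat\nu)$.
\end{lemma}

\begin{proof}
The module $T(\hat\nu)$ is the projective cover of $L(\nu)$ in the category of $G$-modules whose composition factors have highest weights $\leq \hat\nu$ ([J2, II.11.11, II.E.9], [PS, Section 2]). It maps onto $\nabla(\hat\nu)$, and $\Hom_G(T(\hat\nu), \nabla(\hat\nu))$ is one-dimensional. This gives the first two assertions. Likewise $T_q(\hat\nu)$ is the projective cover of $L_q(\nu)$ by [A1, Proposition 5.8], and it maps onto $\nabla_q(\hat\nu)$.
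\end{proof}

\section{increasing filtrations of $k[G]$}

When Lusztig's formula fails, one irreducible $G_1$-module is absent from the heads of all the reduced costandard modules.

\begin{lemma} \label{vanishing}
Let $\nu$ be an exceptional weight with $\hgt(\nu)$ as large as possible. Then $\Hom_{G_1}(\red(\mu), L(\nu)) = 0$ for all $\mu \in X^+$.
\end{lemma}

\begin{proof}
Frobenius twists are trivial over $G_1$, so by Proposition \ref{lin} we may assume $\mu \in X_1$. If $\mu$ is not exceptional, then $\red(\mu) = L(\mu)$ and $\mu \neq \nu$, and the assertion is clear.

Let $\mu$ be exceptional. Every $G_1$-composition factor of $\red(\mu)$ isomorphic to $L(\nu)$ comes from a $G$-composition factor $L(\nu + p\sigma)$ with $\sigma \in X^+$. Since $\nu + p\sigma \leq \mu$, we get
$$\hgt(\nu) + p \hgt(\sigma) \leq \hgt(\mu) \leq \hgt(\nu).$$
Hence $\sigma = 0$ and $\mu = \nu$. So only the case $\mu = \nu$ remains, and there $L(\nu)$ occurs exactly once as a $G_1$-composition factor.

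Suppose that $f : \red(\nu) \to L(\nu)$ is a nonzero $G_1$-homomorphism. By the multiplicity just found, $f$ spans the $G$-module $\Hom_{G_1}(\red(\nu), L(\nu))$. As $G$ has no nontrivial characters, $f$ is a $G$-homomorphism. It is surjective, so it is nonzero on the one-dimensional weight space of weight $\nu$. That space lies in the irreducible socle of $\red(\nu)$, so $f$ is injective. Thus $\red(\nu) \cong L(\nu)$, contrary to the choice of $\nu$.
\end{proof}

On the other hand, every irreducible $G_1$-module occurs in the head of the regular representation and of many dual Weyl modules.

\begin{lemma} \label{nonvanishing}
Let $\nu \in X_1$ and put $\kappa = (p-1)\rho + w_0\nu$. Then $\Hom_{G_1}(M, L(\nu)) \neq 0$ for each of the following $G$-modules $M$:
\begin{enumerate}
\item $k[G]$, with either of the two regular actions;
\item $\nabla(\hat\nu + p\tau)$, for any $\tau \in X^+$;
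\item $\red((p-1)\rho) \otimes \red(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Restriction of functions maps $k[G]$ onto $k[G_1]$. The latter is free of rank one over the restricted enveloping algebra, so every irreducible $G_1$-module is a quotient of it.

(2) Put $\lambda = \hat\nu + p\tau$. By contravariant duality it suffices to embed $L(\nu)$ in $\Delta(\lambda)$ as a $G_1$-module. Let $u^-$ be the restricted enveloping algebra of the span of the negative root vectors. It is a local Frobenius algebra whose socle is spanned by an element $I$ of weight $-2(p-1)\rho$. The module $\St$ is free over $u^-$ on a highest weight vector.

Write $\lambda = (p-1)\rho + \gamma$, where $\gamma = \kappa + p\tau$ is dominant. Consider the maps
$$\Delta(\lambda) \longrightarrow \St \otimes \Delta(\gamma) \longrightarrow \St.$$
The first comes from the universal property of $\Delta(\lambda)$. The second is induced by projecting $\Delta(\gamma)$ onto its highest weight space. Both are $u^-$-linear, and the composite sends a highest weight vector $v$ to a highest weight vector. Therefore the $G_1T$-submodule $Z = u^- v$ of $\Delta(\lambda)$ is free of rank one over $u^-$.

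Let $S$ be an irreducible $G_1T$-submodule of $Z$. It contains the $u^-$-socle $kIv$, which is the lowest weight space of $Z$. So the lowest weight of $S$ is
$$\lambda - 2(p-1)\rho = w_0\nu + p\tau.$$
Irreducible $G_1T$-modules are determined by their lowest weights, hence $S \cong L(\nu) \otimes p\tau$.

(3) We have $\red((p-1)\rho) = \St$. The submodule $\St \otimes L(\kappa)$ of $M$ is injective over $G_1$, so it is a $G_1$-summand. The module $L(\kappa)^* \otimes L(\nu)$ has highest weight $\kappa^* + \nu = (p-1)\rho$, so it receives a nonzero homomorphism from the Weyl module $\St$. By adjunction we obtain a nonzero homomorphism $\St \otimes L(\kappa) \to L(\nu)$.
\end{proof}

\begin{theorem} \label{obstruction}
Let $p>h$, and suppose that Lusztig's formula fails for some restricted weight. Let $\nu$ be an exceptional weight with $\hgt(\nu)$ maximal. Then none of the modules in Lemma \ref{nonvanishing} is a quotient of a $G$-module with a reduced filtration. In particular, neither $k[G]$ nor any $\nabla(\lambda)$ with $\lambda \in \hat\nu + pX^+$ has a reduced filtration.
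\end{theorem}

\begin{proof}
Let $(N^i)$ be a reduced filtration of a module $N$, and let $f : N \to L(\nu)$ be a $G_1$-homomorphism. If $f$ vanishes on $N^{i-1}$, then it vanishes on $N^i$ by Lemma \ref{vanishing}. Hence $f = 0$. It follows that $\Hom_{G_1}(M, L(\nu)) = 0$ for every quotient $M$ of $N$. Now apply Lemma \ref{nonvanishing}.
\end{proof}

We turn to $p$-filtrations, for which we need two lemmas.

\begin{lemma} \label{small}
Let $p \geq 3h-4$. If $\mu, \sigma \in X^+$ and $\mu + p\sigma \leq 2(p-1)\rho$, then $L(\sigma) = \nabla(\sigma)$.
\end{lemma}

\begin{proof}
The coroot $\alpha_0^\vee$ is dominant, so $p \langle \sigma, \alpha_0^\vee \rangle \leq 2(p-1)(h-1)$. Thus $\langle \sigma, \alpha_0^\vee \rangle \leq 2h-3$ and $\langle \sigma + \rho, \alpha_0^\vee \rangle \leq 3h-4$. Apply Proposition \ref{standard} (3).
\end{proof}

\begin{lemma} \label{extension}
Let $0 \to A \to M \to B \to 0$ be an exact sequence of rational $G \times G$-modules. If $A$ and $B$ have $p$-filtrations, then so does $M$.
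\end{lemma}

\begin{proof}
Since $A$ may be infinite dimensional, we interlace the given filtrations $(A^i)$ and $(B^j)$. Choose finite dimensional submodules $0 = N^0 \subset N^1 \subset \cdots$ of $M$ such that the image of $N^j$ in $B$ is $B^j$. Choose $0 = i_0 < i_1 < \cdots$ with $N^j \cap A \subset A^{i_j}$, and put $M^j = N^j + A^{i_j}$. Then $M^j \cap A = A^{i_j}$, and the $M^j$ exhaust $M$. The chain
$$M^{j-1} \subset M^{j-1} + A^{i_{j-1}+1} \subset \cdots \subset M^{j-1} + A^{i_j} \subset M^j$$
has factors $A^i / A^{i-1}$ for $i_{j-1} < i \leq i_j$, followed by $B^j / B^{j-1}$.
\end{proof}

\begin{theorem} \label{pfiltration}
If $p \geq 3h-4$, then the bimodule $k[G]$ has a filtration with factors of the form $\nabla_p(\lambda) \boxtimes \nabla_p(\mu)$.
\end{theorem}

\begin{proof}
Let $D \subset G \times G$ be the diagonal, and let $H \supset D$ be the subgroup scheme defined by $F(a) = F(b)$. The map $(a,b) \mapsto ab^{-1}$ identifies $(G \times G)/D$ with $G$ and $H/D$ with $G_1$. The map $(a,b) \mapsto F(ab^{-1})$ identifies $(G \times G)/H$ with $G$. This quotient is affine, so $\Ind_H^{G \times G}$ is exact [J2, I.5.13]. By transitivity of induction and these identifications,
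$$k[G] \cong \Ind_H^{G \times G} k[G_1], \qquad \Ind_H^{G \times G} k \cong k[G]^{(1)}.$$
The $H$-module $k[G_1]$ is finite dimensional. By Lemma \ref{extension}, it suffices to show that $\Ind_H^{G \times G} S$ has a $p$-filtration for each of its composition factors $S$.

Choose an irreducible $G_1 \times G_1$-submodule of $S$. It is isomorphic to the restriction of a $G \times G$-module $E = L(\nu) \boxtimes L(\nu')$ with $\nu, \nu' \in X_1$. The evaluation map
$$E \otimes \Hom_{G_1 \times G_1}(E, S) \longrightarrow S$$
is an injective $H$-homomorphism, hence an isomorphism. The second tensor factor is therefore an irreducible module $L(\sigma)$ for $H/(G_1 \times G_1) \cong G$. So $S$ is the restriction to $H$ of $L(\nu + p\sigma) \boxtimes L(\nu')$.

The group $D$ acts on $k[G_1]$ by conjugation. The weights of this action are sums of roots in which each root appears at most $p-1$ times. Since $\nu + \nu' + p\sigma$ is one of them, it is $\leq 2(p-1)\rho$. Lemma \ref{small} gives $L(\sigma) = \nabla(\sigma)$. By the tensor identity,
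$$\Ind_H^{G \times G} S \cong \bigl( (L(\nu) \otimes \nabla(\sigma)^{(1)}) \boxtimes L(\nu') \bigr) \otimes k[G]^{(1)}.$$
By Proposition \ref{standard} (1), this module has a filtration with factors
$$\bigl( L(\nu) \otimes (\nabla(\sigma) \otimes \nabla(\gamma))^{(1)} \bigr) \boxtimes \bigl( L(\nu') \otimes \nabla(\gamma^*)^{(1)} \bigr).$$
Each of these has a finite $p$-filtration by Proposition \ref{standard} (2).
\end{proof}

\begin{theorem} \label{main}
For $p \geq 2h-2$ the following are equivalent:
\begin{enumerate}
\item Lusztig's character formula holds for all restricted weights of $G$;
\item every dual Weyl module has a reduced filtration;
\item $k[G]$ has a reduced filtration as a $G \times G$-module;
\item $k[G]$ has a reduced filtration as a module for one copy of $G$.
\end{enumerate}
For $p \geq 3h-4$ they are also equivalent to:
\begin{enumerate}
\item[(5)] $\red(\lambda) \otimes \red(\mu)$ has a reduced filtration for all $\lambda, \mu \in X^+$.
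\end{enumerate}
\end{theorem}

\begin{proof}
Under (1) we have $\red = \nabla_p$, so (2) is Theorem \ref{ps}. Proposition \ref{standard} (1) shows that (2) implies (3). Restricting to one copy of $G$ shows that (3) implies (4). Each of (4) and (5) implies (1), by Theorem \ref{obstruction}.

Finally assume (1) and $p \geq 3h-4$. The tensor product in (5) has the form $L(\nu) \otimes L(\nu') \otimes (\nabla(\tau) \otimes \nabla(\tau'))^{(1)}$ with $\nu, \nu' \in X_1$. If $L(\nu'' + p\sigma)$ is a composition factor of $L(\nu) \otimes L(\nu')$, with $\nu'' \in X_1$, then
$$p \langle \sigma, \alpha_0^\vee \rangle \leq \langle \nu + \nu', \alpha_0^\vee \rangle \leq 2(p-1)(h-1).$$
As in Lemma \ref{small}, this gives $L(\sigma) = \nabla(\sigma)$. Now (5) follows from Proposition \ref{standard} (2).
\end{proof}

An exceptional weight of maximal height is hard to locate. For explicit examples we use the following version, which applies to any exceptional weight.

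\begin{prop} \label{test}
If $p \geq 2h-2$ and $\nu$ is exceptional, then $\nabla(\hat\nu)$ has no reduced filtration.
\end{prop}

\begin{proof}
Suppose that it has one. The characters of the $L_q(\mu)$ are linearly independent, so $\red(\mu)$ occurs in it $[\nabla_q(\hat\nu) : L_q(\mu)]$ times. By Lemma \ref{head}, one of the factors is $\red(\nu)$, and no other factor has $L(\nu)$ as a composition factor. The last factor is a nonzero quotient of $\nabla(\hat\nu)$, so its head is $L(\nu)$. It must therefore be $\red(\nu)$. Thus $L(\nu)$ is both the head and the socle of $\red(\nu)$, and occurs there only once. This forces $\red(\nu) = L(\nu)$, a contradiction.
\end{proof}

\section{the case of $\mathfrak{sl}_n$}

Now let $G = SL_n$, so that $h = n$, and assume $p \geq 2n-2$. For $x \in S_n$ put $\lambda_x = (p-1)\rho + x\rho$. As in [W], write the Kazhdan--Lusztig basis and the $p$-canonical basis of the Hecke algebra of $S_n$ as
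$$\underline H_x = \sum_z h_{z,x} H_z, \qquad
{}^p\underline H_x = \sum_z {}^p h_{z,x} H_z = \sum_y {}^p a_{y,x} \underline H_y.$$
The Laurent polynomials ${}^p a_{y,x}$ have nonnegative coefficients.

We use Soergel's results on the weights $\lambda_x$ ([S]; see also [W, Section 7]). These weights form an interval for the strong linkage order on $X^+$, and
$$[\nabla(\lambda_z) : L(\lambda_x)] = {}^p h_{z,x}(1).$$
The value of this multiplicity given by Lusztig's formula is $h_{z,x}(1)$. Since that formula holds for $U_q$, we also have
$$[\nabla_q(\lambda_z) : L_q(\lambda_y)] = h_{z,y}(1).$$

\begin{lemma} \label{adjustment}
Write $\lambda_y = \nu + p\sigma$ with $\nu \in X_1$. If ${}^p a_{y,x} \neq 0$ for some $x \neq y$, then $\nu$ is exceptional.
\end{lemma}

\begin{proof}
Expand the character of $\nabla(\lambda_z)$ first in irreducible quantum characters and then in irreducible characters of $G$. By strong linkage and the interval property, only the weights $\lambda_u$ contribute to the multiplicity of $L(\lambda_x)$. Hence
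$${}^p h_{z,x}(1) = \sum_u h_{z,u}(1) \, [\red(\lambda_u) : L(\lambda_x)].$$
By definition ${}^p h_{z,x} = \sum_u h_{z,u} \, {}^p a_{u,x}$. The matrix $(h_{z,u}(1))$ is unitriangular, so
$$[\red(\lambda_y) : L(\lambda_x)] = {}^p a_{y,x}(1) > 0.$$
Thus $\red(\lambda_y)$ is reducible.

The coordinates of $\lambda_y$ lie between $p-n$ and $p+n-2$, so those of $\sigma$ are $0$ or $1$. Therefore $\langle \sigma + \rho, \alpha_0^\vee \rangle \leq 2n-2$ and $\nabla(\sigma) = L(\sigma)$. If $\nu$ were not exceptional, Proposition \ref{lin} would give $\red(\lambda_y) \cong L(\lambda_y)$.
\end{proof}

Let $f_1 = f_2 = 1, f_3 = 2, \dots$ be the Fibonacci numbers. We need two results from [W].

\begin{prop}[Williamson; Kontorovich--McNamara--Williamson] \label{torsion}
\
\begin{enumerate}
\item Let $n = 3i+5$, and let $y$ be the longest element of $S_{i+1} \times S_4 \times S_{2i} \subset S_n$. There is a reduced expression $\underline w$ whose intersection form at $y$ in degree zero is the $1 \times 1$ matrix $(\pm f_{i+1})$. Over any field of characteristic $\neq 2$, the rank of this form is the multiplicity of the unshifted Soergel bimodule $B_y$ as a summand of the Bott--Samelson bimodule $B_{\underline w}$.
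\item There is a constant $c>1$ with the following property. For every large $n$ there are a prime $p > c^n$ and an element $x \in S_n$ with ${}^p\underline H_x \neq \underline H_x$.
\end{enumerate}
\end{prop}

Part (1) is [W, Theorem 1.1], applied to the Fibonacci operator of [W, Sections 5 and 6]. Part (2) is proved in the appendix of [W].

\begin{theorem} \label{examples}
\
\begin{enumerate}
\item Let $n = 3i+5$, and let $p \geq 2n-2$ be a prime dividing $f_{i+1}$. Then the dual Weyl module of $SL_n$ with highest weight
$$p\rho + (p-i-5)\,\omega_{i+1} + (p-2i-4)\,\omega_{i+5}$$
has no reduced filtration.
\item There is a constant $c>1$ such that, for every large $n$, the following holds for some prime $p > c^n$. The regular representation $k[SL_n]$ and infinitely many dual Weyl modules of $SL_n$ have no reduced filtration, although all of them have $p$-filtrations.
\end{enumerate}
\end{theorem}

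\begin{proof}
(1) Take $y$ and $\underline w$ from Proposition \ref{torsion} (1), and write the class of $B_{\underline w}$ as $\sum_x m_x \, {}^p\underline H_x$. The intersection form vanishes modulo $p$, so $m_y$ has constant term $0$. It has rank one in characteristic zero, so the coefficient $\sum_x m_x \, {}^p a_{y,x}$ of $\underline H_y$ has constant term $1$. Hence ${}^p a_{y,x} \neq 0$ for some $x \neq y$.

The coefficient of $\omega_j$ in $y\rho$ is $i+4$ for $j = i+1$, it is $2i+3$ for $j = i+5$, and it is $-1$ otherwise. Thus $\lambda_y = \nu + p(\omega_{i+1} + \omega_{i+5})$, where
$$\nu = (i+3)\,\omega_{i+1} + (2i+2)\,\omega_{i+5} + (p-2) \sum_{j \neq i+1,\, i+5} \omega_j.$$
By Lemma \ref{adjustment} the weight $\nu$ is exceptional, and hence so is $\nu^*$. The weight in the statement is $2(p-1)\rho - \nu = \widehat{\nu^*}$, so Proposition \ref{test} applies.

(2) Take $p$ from Proposition \ref{torsion} (2), with $n$ so large that $c^n > n^2$. By Lemma \ref{adjustment} there is an exceptional weight, so Theorem \ref{obstruction} gives the negative assertions. The $p$-filtrations exist by Theorem \ref{pfiltration} for $k[SL_n]$, and by Andersen's theorem [A2, Theorem 1.1] for the dual Weyl modules, since $p \geq h(h-2)$.
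\end{proof}

\begin{remark}
Taking $i = 10$ and $p = f_{11} = 89$ gives the example for $SL_{35}$ in the introduction. Taking $i = 22$ and $p = f_{23} = 28657$ gives the weight $p\rho + (p-27)\,\omega_{23} + (p-48)\,\omega_{27}$ of $SL_{71}$. In the second case $p > h(h-2)$, so this particular module has a $p$-filtration but no reduced filtration.
\end{remark}

\end{document}
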